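\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbK}{\mathbb K}
\newcommand{\br}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Pointwise Radon inversion]{Pointwise inversion of the Radon transform on real, complex and quaternionic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal R$ be the Radon transform from the Grassmannian $G_{n,k}(\bbK)$ to $G_{n,k'}(\bbK)$, where $\bbK=\br,\mathbb C,\mathbb H$ has real dimension $d$, $1\le k<k'\le n-k$ and $d(n-k)\ge3$. Grinberg--Rubin and Zhang recovered $f\in L^p$ from $\mathcal Rf$ by G\aa{}rding--Gindikin fractional integration, differentiation, and a limit in the $L^p$-norm. We prove that their formula converges almost everywhere for all $f\in L^p$ if and only if
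$$p>\frac{d(n-k)}{d(n-k)-1}.$$
At the critical exponent it can diverge at every point, while a regularized formula converges at all Lebesgue points of any integrable function. The main step is a sharp spherical maximal theorem in which the $k$ principal angles vary independently.
\end{abstract}

\maketitle

\section{Introduction}

Two kinds of inversion formulas for the Radon transform on higher rank Grassmannians are relevant here. The first uses invariant differential operators and is stated for smooth functions; see \cite{Gr}, \cite{Ka} and the more recent papers \cite{Ru13}, \cite{SZ}, \cite{Ru20}. The second uses fractional integration on a symmetric cone and applies to $L^p$-functions. It is due to Grinberg and Rubin \cite{GR} in the real case and to Zhang \cite{Zh} in the complex and quaternionic cases, and it has been applied to affine Grassmannians in \cite{RW}. It contains a derivative in the sense of distributions and a limit in norm, so it does not say whether the values of the function can be computed point by point. To our knowledge this question has remained open in rank greater than one. We settle it for every $p$.

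Let $\bbK=\br,\mathbb C,\mathbb H$ and $d=\dim_\br\bbK$, and write $G_{n,k}$ for the manifold of $k$-dimensional subspaces of $\bbK^n$. The Radon transform
$$
\phi(\eta)=(\mathcal Rf)(\eta)=\int_{\xi\subset\eta}f(\xi)\,d_\eta\xi,\qquad \eta\in G_{n,k'},
$$
is the invariant mean of $f$ over the $k$-dimensional subspaces of $\eta$. We assume $1\le k<k'\le n-k$; for $k<k'$ this is exactly the range in which $\mathcal R$ is injective.

Let $x$ be an orthonormal frame of $\xi\in G_{n,k}$, and let $\pr_\eta$ be the orthogonal projection onto $\eta$. For a Hermitian $k\times k$ matrix $0<s<I$, let $(\mathcal T_{s^{1/2}}\phi)(\xi)$ be the mean of $\phi$ over those $\eta$ for which $x^*\pr_\eta x$ is unitarily conjugate to $s$. Fix an integer $m>\frac d2(k'-1)$ and put
\begin{gather}
\Phi(s)=\Delta(s)^{\frac d2(k'-k+1)-1}(\mathcal T_{s^{1/2}}\phi)(\xi),\label{Phi}\\
F_\xi=c_{k,k'}\,\Delta(\partial)^mI^{m-\frac d2(k'-k)}\Phi,
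\qquad c_{k,k'}=\frac{\Gamma_\Omega(dk/2)}{\Gamma_\Omega(dk'/2)}.\label{F}
\end{gather}
Here $\Delta$ is the determinant, $\Gamma_\Omega$ the Gindikin Gamma function and $I^z$ the G\aa{}rding--Gindikin integral. Zhang's theorem \cite[Theorem 4.6]{Zh}, with the normalizing constant written out, states that
\begin{equation}\label{inv}
f(\xi)=\lim_{s\to I}F_\xi(s)
\end{equation}
in the norm of $L^p(G_{n,k})$, $1\le p<\infty$.

The main result of this paper is Theorem \ref{main}. It says that \eqref{inv} holds almost everywhere for all $f\in L^p$ if and only if
$$
p>p_0:=\frac{d(n-k)}{d(n-k)-1}.
$$
In this range the distribution $F_\xi$ is a continuous function for almost every $\xi$, and $s$ may approach $I$ in any manner. We assume $d(n-k)\ge3$. This leaves out only the real projective plane, which is also left out in \cite[Theorem 4.6]{Zh}; see Remark \ref{rem}.

The proof rests on Proposition \ref{max}, a higher rank form of Stein's spherical maximal theorem \cite{St}. The closest earlier results that we know concern compact Lie groups. Cowling and Meaney \cite{CM} and Gunawan \cite{Gu} bound maximal functions over one-parameter families of conjugacy classes, and Meaney \cite{Me} proves continuity of mean values on compact sets of regular elements. For \eqref{inv} we need all $k$ parameters, all small scales, and uniformity up to the walls of the Weyl chamber, where the dimension of the orbits drops.

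The uniformity comes from Proposition \ref{coef}, an estimate for local Fourier coefficients of spherical polynomials. We derive it from the first order system given by the Cherednik operators \cite{Op}. The idea of following such a system along rays was used for the Dunkl kernel by R\"osler and de Jeu \cite{RJ}, and recently in \cite{La} and \cite{CLWW}. Pointwise bounds for spherical functions by other methods are in \cite{Ma} and \cite{BMMP}. Our estimate differs in that it treats each frequency separately. The exponent $p_0$ appears because the positive roots, counted with multiplicity, split into exactly $d(n-k)-1$ orthogonal bases.

\section{Fractional integration, mean values and spherical polynomials}

This section collects the notation and the known facts that we use. Put $X=G_{n,k}$ and
$$
h=d(n-k)-1,\qquad D=\dim X=k(h+1),
$$
so that $p_0=1+1/h=D/(D-k)$. Note that $n>2k$. Invariant measures on compact homogeneous spaces have mass one, and functions on $X$ are taken to be Borel and defined everywhere.

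The Hermitian $k\times k$ matrices over $\bbK$ form a real vector space of dimension $N=k+\frac d2k(k-1)$. Let $\Omega$ be the cone of positive definite ones, and $(0,s)=\{r:0<r<s\}$. By \cite[Chapter VII]{FK} there are distributions $\mathcal G_z$, supported in $\overline\Omega$, with Laplace transforms $\Delta^{-z}$. They satisfy
\begin{equation}\label{riesz}
\mathcal G_z*\mathcal G_{z'}=\mathcal G_{z+z'},\qquad \Delta(\partial)^m\mathcal G_m=\delta .
\end{equation}
For $z>N/k-1$, $\mathcal G_z$ is the function $\Gamma_\Omega(z)^{-1}\Delta^{z-N/k}$ on $\Omega$, and $I^z$ is convolution with it.

Let $K_\xi$ be the stabilizer of $\xi\in X$ in $U(n,\bbK)$, and let $x$ be an orthonormal frame of $\xi$. For $l=k$ or $k'$, the subspaces $\zeta\in G_{n,l}$ with $x^*\pr_\zeta x$ conjugate to a given $s$ form one $K_\xi$-orbit. Write the eigenvalues of $s$ as $\cos^2t_j$, with $\frac\pi2\ge t_1\ge\dots\ge t_k\ge0$. Then $t=t(s)$ is the vector of principal angles. For $l=k$ we denote the mean of $f$ over the orbit by $M_tf(\xi)$. Thus $M_0f=f$, and $M_t$ is a contraction on every $L^p(X)$. We normalize the metric of $X$ so that $\dist(\xi,\zeta)=|t|$. With
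$$
\Phi_0(s)=\Delta(s)^{\frac d2-1}M_{t(s)}f(\xi)
$$
we have the integration formula \cite[Lemma 4.3]{Zh}
\begin{equation}\label{polar}
\int_Xf=C\int_{(0,I)}\Delta(I-s)^{\frac d2(n-k)-\frac Nk}\,\Phi_0(s)\,ds .
\end{equation}

The next lemma is contained in \cite[Propositions 3.5 and 4.4]{Zh}. We give a short version of that argument in order to identify the constant.

\begin{lemm}\label{abel}
For $f\in L^1(X)$ and every $\xi$, the distribution $F_\xi$ on $(0,I)$ is the locally integrable function $\Phi_0$.
\end{lemm}

\begin{proof}
We may assume $f\ge0$. By \eqref{polar}, $\Phi_0$ is integrable on $(0,s)$ for each $s<I$. Put $g(s)=M_{t(s)}f(\xi)$ for $0\le s\le I$, and $g=0$ elsewhere. For a $k'\times k$ matrix $v$, let $v_1$ consist of its first $k$ rows and $v_2$ of the others.

Suppose $x^*\pr_\eta x=s$ and $\zeta$ is uniformly distributed among the $k$-dimensional subspaces of $\eta$. Then $x^*\pr_\zeta x$ is distributed as $s^{1/2}v_1^*v_1s^{1/2}$, with $v$ uniform on the Stiefel manifold $\{v^*v=I\}$. Averaging over $K_\xi$ gives
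$$
(\mathcal T_{s^{1/2}}\phi)(\xi)=\int_{v^*v=I}g(s^{1/2}v_1^*v_1s^{1/2})\,dv .
$$
Comparison of Laplace transforms shows that $w\mapsto w^*w$ carries the measure $\pi^{-dlk/2}dw$ on $l\times k$ matrices to $\mathcal G_{dl/2}$. Consider the image of $\pi^{-dk'k/2}g(w_1^*w_1)\,dw$ under this map. Computing it once from $w=vs^{1/2}$ and once from $w^*w=w_1^*w_1+w_2^*w_2$, we get
$$
\Gamma_\Omega(dk'/2)^{-1}\Phi=\Gamma_\Omega(dk/2)^{-1}\,\mathcal G_{\frac d2(k'-k)}*\Phi_0\quad\text{on }(0,I).
$$
Now apply \eqref{riesz}.
\end{proof}

The positive restricted roots $\alpha$ of $X$ are the vectors $e_i$, $2e_i$ and $e_i\pm e_j$ $(i<j)$ of $\br^k$. Their multiplicities $m_\alpha$ are $d(n-2k)$, $d-1$ and $d$. We write $\alpha(t)=\langle\alpha,t\rangle$ and $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. The reflections $s_\alpha$ generate the group $W$ of signed permutations.

The space $L^2(X)$ is the orthogonal sum of irreducible subspaces $V_\lambda$, indexed by even integers $\lambda_1\ge\dots\ge\lambda_k\ge0$. On $V_\lambda$ the nonnegative Laplace operator $\Box$ acts by $|\lambda+\rho|^2-|\rho|^2$, and $M_t$ acts by the spherical polynomial $P_\lambda(t)$. This is the Heckman--Opdam polynomial with roots $2\alpha$ and parameters $m_\alpha/2$, normalized by $P_\lambda(0)=1$; see \cite{He}, \cite{RR}.

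We also need its non-symmetric counterpart \cite[\S\S2--4]{Op}. For each $\lambda$ there are $\mu\in W(\lambda+\rho)$ and a trigonometric polynomial $E$ such that
\begin{equation}\label{sym}
E(0)=1,\qquad P_\lambda(t)=\frac1{|W|}\sum_{u\in W}E(u^{-1}t),
\end{equation}
and $E$ is a joint eigenfunction of the Cherednik operators. In our coordinates this means that, for all $v\in\br^k$,
\begin{equation}\label{cher}
\partial_vE(t)+\sum_{\alpha>0}\frac{m_\alpha}2\alpha(v)\,
\frac{E(t)\cos\alpha(t)-e^{i\alpha(t)}E(s_\alpha t)}{\sin\alpha(t)}
=i\langle\mu,v\rangle E(t).
\end{equation}

\section{Orthogonal bases of roots and local Fourier coefficients}

In this section we expand $P_\lambda$ in a Fourier series on boxes adapted to the walls of the Weyl chamber. Fix $0<\theta<\pi/2$ and $0<c_0<\frac14$ with $(1+2c_0)\theta<\pi/2$. Let
$$
U_0=[1-c_0,1+c_0]^k,\qquad U=(1-2c_0,1+2c_0)^k,
$$
and fix $\chi\in C_c^\infty(U)$ equal to $1$ on $U_0$. To a point $t^0$ with $\theta\ge t^0_1>\dots>t^0_k>t^0_{k+1}:=0$ we attach the linear map
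$$
Jy=\sum_{j=1}^ky_j\,(t^0_j-t^0_{j+1})(e_1+\dots+e_j).
$$
Then $J(1,\dots,1)=t^0$, and we call $JU_0$ the box with center $t^0$. Put
$$
a_\tau(\lambda)=\int\chi(y)e^{-i\langle\tau,y\rangle}P_\lambda(Jy)\,dy,\qquad\tau\in\mathbb Z^k .
$$
All constants in this section are independent of $t^0$, $\lambda$ and $\tau$.

For $0\le j\le k$, let $\sigma_j(\tau)$ be the distance from $\tau$ to the union of the subspaces spanned by at most $j$ of the vectors $J^*\alpha$. Thus $|\tau|=\sigma_0\ge\dots\ge\sigma_k=0$. Define
$$
\omega(\tau)=\prod_{j=0}^{k-1}(1+\sigma_j(\tau)).
$$

\begin{lemm}\label{count}
For $T\ge1$, at most $CT(\log2T)^k$ points $\tau\in\mathbb Z^k$ satisfy $\omega(\tau)\le T$.
\end{lemm}

\begin{proof}
Let $b_j$ be the least power of two with $b_j\ge1+\sigma_j(\tau)$. Then $b_0\ge\dots\ge b_k=1$ and $\prod b_j\le2^kT$, so there are at most $C(\log2T)^k$ possible sequences $(b_j)$. The set of $\tau$ with a given sequence lies in a ball of radius $b_0$. For $1\le j\le k$ it also lies within distance $b_j$ of a bounded number of subspaces of dimension at most $j$. Its part in any ball of radius $b_{j-1}$ is therefore covered by $C(b_{j-1}/b_j)^j$ balls of radius $b_j$. Altogether it is covered by
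$$
C\prod_{j=1}^k(b_{j-1}/b_j)^j=Cb_0\cdots b_{k-1}\le C'T
$$
unit balls.
\end{proof}

\begin{prop}\label{coef}
There is $\beta_0>0$ such that, for every $\eps>0$,
$$
\sum_{\tau\in\mathbb Z^k}\bigl(\omega(\tau)^h+R^{\beta_0}\bigr)|a_\tau(\lambda)|^2\le C_\eps R^\eps,
\qquad R:=2+|\lambda+\rho|\,|t^0| .
$$
\end{prop}

The proof uses three lemmas. The first accounts for the exponent $h$.

\begin{lemm}\label{bases}
There is a list of $h$ orthogonal bases of $\br^k$, made up of the roots $e_i$ and $e_i\pm e_j$ $(i<j)$, in which each $e_i\pm e_j$ occurs $d$ times and each $e_i$ occurs $m_{e_i}+m_{2e_i}$ times.
\end{lemm}

\begin{proof}
For each residue $c$ modulo $k$, the set
$$
\{e_i\pm e_j: i<j,\ i+j\equiv c\}\cup\{e_i:2i\equiv c\}
$$
is an orthogonal basis. Each of the roots in question lies in exactly one of these $k$ bases. Take each of them $d$ times, and add $d(n-2k)-1\ge0$ copies of the standard basis.
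\end{proof}

Fix $\lambda$ and $\tau$, and let $E$, $\mu$ be as in \eqref{sym} and \eqref{cher}. For $u\in W$ put
$$
\nu_u=J^*u\mu,\qquad \delta_u=|\nu_u-\tau| .
$$
We have $\|J\|\le C|t^0|$ and $\nu_{-u}=-\nu_u$. If $u\mu=\lambda+\rho$, then the sum of the coordinates of $\nu_u$ is $\langle\lambda+\rho,t^0\rangle\ge(R-2)/k$. Hence
\begin{equation}\label{size}
\max_u|\nu_u|\le CR,\qquad \max_u\delta_u\ge\max_u|\nu_u|\ge c(R-2).
\end{equation}
Define a function $H=(H_u)$ with values in $\mathbb C^W$ by
$$
H_u(r,y)=e^{-ir\langle\tau,y\rangle}E(ru^{-1}Jy),\qquad 0<r\le1,\quad y\in U .
$$
Let $\Lambda_j$ be the real diagonal matrix whose entry at $u$ is the $j$th coordinate of $\nu_u-\tau$. Let $\mathcal L$ be the symmetric matrix given by $(\mathcal Lz)_u=\frac12\sum_{\alpha>0}m_\alpha(z_u-z_{s_\alpha u})$, so that
\begin{equation}\label{form}
\langle\mathcal Lz,z\rangle=\frac14\sum_{u\in W}\sum_{\alpha>0}m_\alpha|z_u-z_{s_\alpha u}|^2 .
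\end{equation}
For $\kappa\ge1$ and $\psi\in C_c^\infty(U)$ put $\|\psi\|_{j,\kappa}=\max_{|\gamma|\le j}\kappa^{-|\gamma|}\sup|\partial^\gamma\psi|$, and let
$$
Z_j(r,\kappa)=\max_u\ \sup_{\|\psi\|_{j,\kappa}\le1}\Bigl|\int H_u(r,y)\psi(y)\,dy\Bigr| .
$$
By \eqref{sym}, $|a_\tau(\lambda)|\le C_jZ_j(1,\kappa)$ for all $j$ and $\kappa\ge1$.

\begin{lemm}\label{system}
\begin{itemize}
\item[(i)] We have $|H|\le C$ and
$$
\partial_{y_j}H=(ir\Lambda_j+A_j)H,\qquad \partial_rH=BH,
$$
where $B=i\sum_jy_j\Lambda_j-r^{-1}\mathcal L+B_0$. Each $y$-derivative, of any order $\ge0$, of the matrices $A_j(r,y)$ and $B_0(r,y)$ is uniformly bounded.
\item[(ii)] If $\delta_u\ne0$, then
$$
\Bigl|\int H_u(r,y)\psi(y)\,dy\Bigr|\le C_j\frac{\kappa}{r\delta_u}\,Z_j(r,\kappa)\,\|\psi\|_{j+1,\kappa}.
$$
\item[(iii)] $|a_\tau(\lambda)|\le C_j(1+\min_u\delta_u)^{-j}$ for every $j$.
\end{itemize}
\end{lemm}

\begin{proof}
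(i) Apply \eqref{cher} at the point $u^{-1}t$ in the direction $u^{-1}v$, and reindex the roots. For $\mathbf E(t)=(E(u^{-1}t))_u$ this gives
$$
\partial_v\mathbf E=i\diag(\langle u\mu,v\rangle)\,\mathbf E-\sum_{\alpha>0}\frac{\alpha(v)}{\alpha(t)}\,\Theta_\alpha(\alpha(t))\,\mathbf E,
$$
where
$$
(\Theta_\alpha(x)z)_u=\frac{m_\alpha}2\,\frac x{\sin x}\,\bigl(z_u\cos x-e^{\pm ix}z_{s_\alpha u}\bigr)
$$
and the sign is that of the root $u^{-1}\alpha$. The matrices $\Theta_\alpha$ are smooth on $(-\pi,\pi)$, and $\sum\Theta_\alpha(0)=\mathcal L$. The two equations follow, with
\begin{align*}
A_j&=-\sum_{\alpha>0}\frac{\alpha(Je_j)}{\alpha(Jy)}\,\Theta_\alpha(r\alpha(Jy)),\\
B_0&=-\frac1r\sum_{\alpha>0}\bigl(\Theta_\alpha(r\alpha(Jy))-\Theta_\alpha(0)\bigr).
\end{align*}
The numbers $\alpha(Je_j)$ are nonnegative, and their sum over $j$ is $\alpha(t^0)\le2\theta$. So on $U$ we have $\frac12\alpha(t^0)\le\alpha(Jy)\le2(1+2c_0)\theta<\pi$, which gives the bounds for $A_j$ and $B_0$. Finally, $\mathcal L\ge0$ implies $\partial_r|H|^2\le C|H|^2$, and $H_u\to1$ as $r\to0$.

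(ii) Choose $l$ with $|(\nu_u-\tau)_l|\ge\delta_u/\sqrt k$, write
$$
H_u=\frac{\partial_{y_l}H_u-(A_lH)_u}{ir(\nu_u-\tau)_l},
$$
and integrate by parts.

(iii) Iterate (ii) with $r=\kappa=1$, and use $Z_0\le C$.
\end{proof}

We next let $r$ increase and discard the components of $H$ as they begin to oscillate. Let $0<\eps<1$, $L=R^\eps$ and $w=|W|$, and assume that
\begin{equation}\label{near}
\min_u\delta_u\le L .
\end{equation}
For $0<r\le1$, let $q(r)$ be the largest $q\in\{1,\dots,w\}$ such that at least $q$ elements $u$ satisfy $r\delta_u\le L^q$. Put
$$
\kappa(r)=L^{q(r)},\qquad W(r)=\{u:r\delta_u\le\kappa(r)\}.
$$
Both $\kappa(r)$ and the nonempty set $W(r)$ are nonincreasing in $r$. If $q(r)<w$, then by maximality at most $q(r)$ elements satisfy $r\delta_u\le L\kappa(r)$. There is thus a gap:
\begin{equation}\label{gap}
r\delta_u>L\kappa(r)\qquad\text{for }u\notin W(r).
\end{equation}
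Let $\beta(r)$ be the minimum of $\langle\mathcal Lz,z\rangle$ over unit vectors $z$ supported in $W(r)$. For $r\le r_0:=(1+\max_u\delta_u)^{-1}$ we have $W(r)=W$ and $\beta(r)=0$. By \eqref{size} and \eqref{near}, $r_0\ge c/R$. Consequently
\begin{equation}\label{b}
b(r):=\exp\Bigl(-\int_0^r\beta(s)\frac{ds}s\Bigr)\ge cR^{-\|\mathcal L\|}.
\end{equation}

\begin{lemm}\label{decay}
If \eqref{near} holds, then $|a_\tau(\lambda)|\le C_\eps\,b(1)$.
\end{lemm}

\begin{proof}
Let $\Pi(r)$ be the coordinate projection onto $\mathbb C^{W(r)}$. It is piecewise constant, with fewer than $w$ jumps. For $s\le r$ define a matrix $V(r,s)$, depending also on $y$, as follows. Start with $V(s,s)=\Pi(s)$, solve $\partial_rV=\Pi B\Pi V$ between the jumps, and at each jump multiply on the left by the new projection. Since $\partial_r(\Pi H)=\Pi B\Pi H+\Pi B(1-\Pi)H$ between the jumps, variation of constants gives, for $r\ge r_0$,
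\begin{equation}\label{duh}
\Pi(r)H(r)=V(r,r_0)H(r_0)+\int_{r_0}^rV(r,s)B_1(s)H(s)\,\frac{ds}s .
\end{equation}
Here $B_1=\Pi(sB_0-\mathcal L)(1-\Pi)$, because the $\Lambda_j$ are diagonal. All $y$-derivatives of $B_1$ are bounded.

A vector $z(r)=V(r,s)z_0$ satisfies $\partial_r|z|^2\le(C-2\beta(r)/r)|z|^2$ between the jumps, and its norm does not increase at a jump. Hence $\|V(r,s)\|\le Cb(r)/b(s)$. We claim that, more generally,
\begin{equation}\label{V}
\|\partial_y^\gamma V(r,s)\|\le C_\gamma\,\kappa(s)^{|\gamma|}\,\frac{b(r)}{b(s)} .
\end{equation}
For $\gamma\ne0$, the derivative is a finite sum of integrals over $s<s_1<\dots<s_l<r$, with $l\le|\gamma|$, of products
$$
V(r,s_l)\,\partial_y^{\gamma_l}(\Pi B\Pi)(s_l)\,V(s_l,s_{l-1})\cdots\partial_y^{\gamma_1}(\Pi B\Pi)(s_1)\,V(s_1,s),
$$
where $\gamma_1,\dots,\gamma_l\ne0$. The factors $V$ together contribute at most $Cb(r)/b(s)$. Each other factor, evaluated at $s'$, has norm at most $C+\sum_{u\in W(s')}\delta_u$. If $s'\ge s$ and $u\in W(s')$, then $s'\delta_u\le\kappa(s)$. So the integral of this bound over $s<s'<1$ is at most $C+w\kappa(s)$, and \eqref{V} follows.

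Now put
$$
Y_j=\sup_{r_0\le r\le1}\frac{Z_j(r,\kappa(r))}{b(r)},
$$
and let $\|\psi\|_{j+1,\kappa(r)}\le1$. If $u\notin W(r)$, then Lemma \ref{system}(ii) and \eqref{gap} give
$$
\Bigl|\int H_u(r,y)\psi(y)\,dy\Bigr|\le C_jL^{-1}b(r)Y_j .
$$
If $u\in W(r)$, we integrate the $u$th component of \eqref{duh} against $\psi$. The first term contributes at most $Cb(r)$. The second involves only components $H_v(s)$ with $v\notin W(s)$. By \eqref{V} and $\kappa(r)\le\kappa(s)$, each of them is tested against a function whose norm $\|\cdot\|_{j+1,\kappa(s)}$ is at most $C_jb(r)/b(s)$. Lemma \ref{system}(ii) and \eqref{gap} therefore bound the second term by
$$
C_j\int_{r_0}^r\frac{b(r)}{b(s)}\,L^{-1}Z_j(s,\kappa(s))\,\frac{ds}s\le C_j'\,L^{-1}(\log R)\,b(r)Y_j .
$$
We have shown that $Y_{j+1}\le C_{j,\eps}(1+R^{-\eps/2}Y_j)$. By \eqref{b}, $Y_0\le CR^{\|\mathcal L\|}$. Hence $Y_j\le C_\eps$ for the first integer $j\ge2\|\mathcal L\|/\eps$, and the lemma follows.
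\end{proof}

\begin{proof}[Proof of Proposition \ref{coef}]
Suppose first that $\delta:=\min_u\delta_u>L$. Then $R\le\delta^{1/\eps}$ and $\omega(\tau)\le(1+|\tau|)^k\le C(R\delta)^k$. By Lemma \ref{system}(iii) with $j$ large, all such $\tau$ together contribute at most $C_\eps$. There remain at most $CL^k$ points $\tau$, and they satisfy \eqref{near}. For each of them we bound $\beta(r)$ from below in two ways.

The kernel of $\mathcal L$ consists of the constant vectors. So there is $\beta_0>0$, depending only on $n,k,d$, such that $\beta(r)\ge\beta_0$ whenever $W(r)\ne W$. By \eqref{size} this is the case when $cr(R-2)>L^w$. Thus
\begin{equation}\label{first}
b(1)^2\le b(1)\le C(L^w/R)^{\beta_0}.
\end{equation}

For the second bound, let $z$ be supported in $W(r)$. Keeping in \eqref{form} only the pairs with exactly one member in $W(r)$, we get
$$
2\langle\mathcal Lz,z\rangle\ge\sum_{u\in W(r)}|z_u|^2\sum_{\alpha>0,\ s_\alpha u\notin W(r)}m_\alpha .
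$$
Fix $u\in W(r)$ for which the inner sum is smallest, and call $\alpha$ an \emph{exit} if $s_\alpha u\notin W(r)$. Among the $h$ bases of Lemma \ref{bases}, let $\mathcal B$ be one with the fewest exits, and let $j$ be their number. Since $s_{e_i}=s_{2e_i}$, the inner sum is the total number of exits in the $h$ bases. Hence
$$
2\beta(r)\ge hj .
$$
As $\mathcal B$ is an orthogonal basis, $\sum_{\alpha\in\mathcal B}(1-s_\alpha)$ is twice the identity. Therefore
$$
\nu_u=\frac12\sum_{\alpha\in\mathcal B}(\nu_u-\nu_{s_\alpha u}).
$$
Each difference is a multiple of $J^*\alpha$, and it has length at most $2L^w/r$ unless $\alpha$ is an exit. Also $|\tau-\nu_u|\le L^w/r$. It follows that $r\sigma_l(\tau)\le(k+1)L^w$ for all $l\ge j$, and so
$$
2\beta(r)\ge h\cdot\#\{0\le l<k:\ r\sigma_l(\tau)>(k+1)L^w\}.
$$
Integrating against $dr/r$ gives
\begin{equation}\label{second}
b(1)^2\le CL^{wkh}\,\omega(\tau)^{-h}.
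\end{equation}

By Lemma \ref{decay}, \eqref{first} and \eqref{second}, the sum in the proposition is at most $C_\eps R^{\eps(k+wkh+w\beta_0)}$. Since $\eps$ is arbitrary, this completes the proof.
\end{proof}

\section{The maximal function of the mean values}

In this section we assume $h\ge2$, so that $p_0<2$. Fix $0<\theta_0<\pi/2$ and let $\mathcal C=\{t:\theta_0\ge t_1\ge\dots\ge t_k\ge0\}$.

\begin{prop}\label{max}
For $p_0<p\le\infty$,
\begin{equation}\label{maxineq}
\Bigl\|\,\sup_{t\in\mathcal C}M_t|f|\,\Bigr\|_p\le C\|f\|_p ,
\end{equation}
where $C$ depends only on $n,k,d,p$ and $\theta_0$.
\end{prop}

We decompose according to the size of $t$ and the frequency of $f$. For integers $a\ge0$, let $\mathcal C_a$ be the part of $\mathcal C$ where $2^{-a-1}\theta_0<t_1\le2^{-a}\theta_0$. Choose $\chi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $S_j=\chi_0(4^{-j}\Box)$, $Q_j=S_j-S_{j-1}$ and
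$$
\mathcal M_{a,l}f=\sup_{t\in\mathcal C_a}|M_tQ_{a+l}f|,\qquad l\ge1 .
$$

It is standard (see e.g. \cite{GM}) that the kernel of $S_j$, $j\ge0$, is bounded by $C2^{jD}(1+2^j\dist(\xi,\zeta))^{-D-1}$, and its gradient in either variable by $2^j$ times this. The operator $M_t$ averages over points at distance $|t|$, and these points are $1$-Lipschitz functions of $t$. Let $C_0=2\sqrt k$ and
\begin{equation}\label{Psi}
\begin{split}
\Psi_{a,l}(\xi,\zeta)&=2^{(a+l)D}\bigl(1+2^{a+l}(\dist(\xi,\zeta)-C_02^{-a})_+\bigr)^{-D-1}\\
&\le C2^{lD}\,2^{aD}\bigl(1+2^a\dist(\xi,\zeta)\bigr)^{-D-1}.
\end{split}
\end{equation}
For $t_1\le2^{-a}\pi/2$, the kernel of $M_tS_a$ is then bounded by $C\Psi_{a,0}$. The kernel of $M_tQ_{a+l}$ is bounded by $C\Psi_{a,l}$, and its gradients in $t$ and in $\zeta$ by $C2^{a+l}\Psi_{a,l}$. By \eqref{Psi}, $\int\Psi_{a,l}(\xi,\zeta)|f(\zeta)|\,d\zeta\le C2^{lD}f^*(\xi)$, where $f^*$ is the Hardy--Littlewood maximal function.

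\begin{lemm}\label{single}
For $p_0<p\le2$ there is $\delta>0$ such that
$$
\|\mathcal M_{a,l}f\|_p\le C2^{-\delta l}\|f\|_p,\qquad a\ge0,\quad l\ge1 .
$$
\end{lemm}

\begin{proof}
Fix $\theta\in(\theta_0,\pi/2)$ and put $c_1=(\theta-\theta_0)/k$. Replacing $t\in\mathcal C_a$ by
$$
t'=t+c_12^{-a-(D+2)l}(k,k-1,\dots,1)
$$
changes $M_tQ_{a+l}f$ by at most $C2^{-l}f^*$. The $k$ differences $t'_j-t'_{j+1}$, where $t'_{k+1}=0$, lie between $c_12^{-a-(D+2)l}$ and $2^{-a}\theta$. In terms of the logarithms of these differences, the boxes of Section 3 are translates of a fixed cube. So the points $t'$ are covered by at most $Cl^k$ boxes whose centers $t^0$ are among the $t'$. It suffices to prove the estimate for the supremum over one such box $JU_0$. Note that $|t^0|\asymp2^{-a}$, so that $R\asymp2^l$ whenever $Q_{a+l}V_\lambda\ne0$.

Let $T_\tau=\int\chi(y)e^{-i\langle\tau,y\rangle}M_{Jy}Q_{a+l}\,dy$. Expanding $\chi(y)M_{Jy}Q_{a+l}f$ in a Fourier series in $y$, we have
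$$
\sup_{t\in JU_0}|M_tQ_{a+l}f|\le\sum_{\tau\in\mathbb Z^k}|T_\tau f| .
$$
For $j\ge0$ let $\Xi_j=\{\tau:2^j\le\omega(\tau)<2^{j+1}\}$, with counting measure, and consider the linear map $f\mapsto(T_\tau f)_{\tau\in\Xi_j}$. From $L^1(X)$ to $L^1(X\times\Xi_j)$ its norm is at most $C\,\#\Xi_j$. On $V_\lambda$ we have $T_\tau=a_\tau(\lambda)Q_{a+l}$. So by Proposition \ref{coef} the square of its norm from $L^2(X)$ to $L^2(X\times\Xi_j)$ is at most $C_\eps2^{\eps l}(2^{hj}+2^{\beta_0l})^{-1}$. The Riesz--Thorin theorem, followed by H\"older's inequality in $\tau$, gives
$$
\Bigl\|\sum_{\tau\in\Xi_j}|T_\tau f|\Bigr\|_p\le C_\eps\,(\#\Xi_j)^{1/p}\Bigl(\frac{2^{\eps l}}{2^{hj}+2^{\beta_0l}}\Bigr)^{1/p'}\|f\|_p ,
$$
where $1/p+1/p'=1$.

The condition $p>p_0$ is the same as $h/p'>1/p$. Choose $0<\vartheta<1$ with $(1-\vartheta)h/p'>1/p$, and take $\eps=\vartheta\beta_0/2$. We have $2^{hj}+2^{\beta_0l}\ge2^{(1-\vartheta)hj+\vartheta\beta_0l}$, and $\#\Xi_j\le C(1+j)^k2^j$ by Lemma \ref{count}. The sum over $j$ therefore converges and is at most $C2^{-\eps l/p'}\|f\|_p$.
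\end{proof}

The scales $a$ are put together by a Calder\'on--Zygmund argument of the usual kind.

\begin{proof}[Proof of Proposition \ref{max}]
Let $\mathcal M_l=\sup_a\mathcal M_{a,l}$. The function $\mathcal M_{a,l}f$ depends only on the components of $f$ in those $V_\lambda$ with $Q_{a+l}V_\lambda\ne0$. Each $\lambda$ occurs for a bounded number of $a$. Hence Lemma \ref{single} gives
\begin{equation}\label{L2}
\|\mathcal M_lf\|_2^2\le\sum_a\|\mathcal M_{a,l}f\|_2^2\le C2^{-2\delta l}\|f\|_2^2 .
\end{equation}
Next we prove, for $p_0<p<2$ and $\gamma>0$, that
\begin{equation}\label{weak}
|\{\mathcal M_lf>3\gamma\}|\le Cl\,\gamma^{-p}\|f\|_p^p .
\end{equation}
Since $|X|=1$, we may assume that $\gamma/\|f\|_p$ is large. The Calder\'on--Zygmund construction \cite[Chapter I]{St2}, applied to $|f|^p$ at height $\gamma^p$, gives $f=g+\sum_Bf_B$. The $f_B$ live on disjoint subsets of balls $B$ of radii $r_B$, they have mean zero, and
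\begin{gather*}
\|g\|_2^2\le C\gamma^{2-p}\|f\|_p^p,\qquad \|f_B\|_p^p\le C\gamma^p|B|,\\
\sum_B|B|\le C\gamma^{-p}\|f\|_p^p .
\end{gather*}
Call $(a,B)$ \emph{critical} if $2^{-(D+1)l}<2^ar_B<1$. Let $f^{(a)}$ be the sum of the $f_B$ with $(a,B)$ critical. Then
$$
\mathcal M_lf\le\mathcal M_lg+\sup_a\mathcal M_{a,l}f^{(a)}+\sum_{(a,B)\text{ not critical}}\mathcal M_{a,l}f_B .
$$
The first term is handled by \eqref{L2}. Each $B$ is critical for at most $Cl$ values of $a$, so Lemma \ref{single} gives
$$
\bigl\|\sup_a\mathcal M_{a,l}f^{(a)}\bigr\|_p^p\le C\sum_a\|f^{(a)}\|_p^p\le Cl\,\|f\|_p^p .
$$
For the third term let $B^*$ be the concentric ball of radius $(2+2C_0)r_B$. If $2^ar_B\ge1$, the kernel bound gives
$$
\int_{X\setminus B^*}\mathcal M_{a,l}f_B\le C(2^ar_B)^{-1}\|f_B\|_1 .
$$
If $2^ar_B\le2^{-(D+1)l}$, the gradient bound and $\int f_B=0$ give
$$
\int_X\mathcal M_{a,l}f_B\le C2^{(D+1)l}\,2^ar_B\,\|f_B\|_1 .
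$$
Both bounds sum over $a$ to at most $C\|f_B\|_1\le C\gamma|B|$. Since $\sum|B^*|\le C\sum|B|$, Chebyshev's inequality now yields \eqref{weak}.

By Marcinkiewicz interpolation between \eqref{L2} and \eqref{weak}, the norm of $\mathcal M_l$ on $L^p$ decays exponentially in $l$ for every $p_0<p\le2$. For smooth $f$ we have $f=S_af+\sum_{l\ge1}Q_{a+l}f$ uniformly, and therefore
$$
\sup_{t\in\mathcal C}|M_tf|\le Cf^*+\sum_{l\ge1}\mathcal M_lf .
$$
This bounds $\sup_t|M_tf|$ in $L^p$ for smooth $f$, and by uniform approximation for continuous $f$. Monotone convergence gives \eqref{maxineq} for nonnegative lower semicontinuous $f$. A general $|f|$ is majorized everywhere by such functions, with norms arbitrarily close to $\|f\|_p$, so \eqref{maxineq} holds for $p_0<p\le2$. (The supremum is Lebesgue measurable, its level sets being projections of Borel sets.) Interpolation with the trivial case $p=\infty$ gives the remaining exponents.
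\end{proof}

\section{Radon transform and its pointwise inversion}

We can now prove the main result. Part (iii) uses an approximate identity, as is customary in rank one (see e.g. \cite{Ru02}), and is independent of Sections 3 and 4.

\begin{theo}\label{main}
Let $\bbK=\br,\mathbb C$ or $\mathbb H$, $1\le k<k'\le n-k$ and $d(n-k)\ge3$, and put
$$
p_0=\frac{d(n-k)}{d(n-k)-1}.
$$
Let $m>\frac d2(k'-1)$ be an integer. For $f\in L^1(G_{n,k}(\bbK))$ and $\phi=\mathcal Rf$, define $\Phi$ and $F_\xi$ by \eqref{Phi} and \eqref{F}.
\begin{itemize}
\item[(i)] Suppose $f\in L^p$ with $p_0<p\le\infty$. For almost every $\xi$, the distribution $F_\xi$ is a continuous function on $(0,I)$ and
$$
f(\xi)=c_{k,k'}\lim_{s\to I,\ s\in(0,I)}\bigl(\Delta(\partial)^mI^{m-\frac d2(k'-k)}\Phi\bigr)(s).
$$
Moreover, for $0<\eps<1$, the function $\xi\mapsto\sup_{\eps I<s<I}|F_\xi(s)|$ has $L^p$-norm at most $C_{p,\eps}\|f\|_p$.
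\item[(ii)] There is a nonnegative $f\in L^{p_0}$ such that, for every $\xi$, the function $F_\xi$ is essentially unbounded in every neighborhood of $I$. In particular the convergence in (i) fails for each $1\le p\le p_0$.
\item[(iii)] Let $\psi\in C_c^\infty(\Omega)$ have integral $1$, and put $\psi_m=\Delta(\partial)^m\psi$. At every Lebesgue point $\xi$ of $f\in L^1$,
$$
f(\xi)=c_{k,k'}\lim_{\eps\to0^+}\eps^{-km}\int_\Omega\bigl(I^{m-\frac d2(k'-k)}\Phi\bigr)(I-\eps r)\,\psi_m(r)\,dr .
$$
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{abel}, $F_\xi(s)=\Delta(s)^{\frac d2-1}M_{t(s)}f(\xi)$.

(i) The norm estimate follows from Proposition \ref{max} with $\cos^2\theta_0=\eps$. For the rest we may assume $p<\infty$. Choose continuous $f_j$ with $\sum_j\|f-f_j\|_p<\infty$. By Proposition \ref{max},
$$
\sup_{t\in\mathcal C}M_t|f-f_j|(\xi)\to0
$$
for almost every $\xi$. For such $\xi$, the function $t\mapsto M_tf(\xi)$ is a uniform limit of continuous functions on $\mathcal C$, and its value at $t=0$ is $f(\xi)$. Now let $\theta_0\to\pi/2$ along a sequence, and note that $t(s)$ is continuous with $t(I)=0$.

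(ii) Let $(\zeta_j)_{j\ge1}$ be dense in $X$, and put
$$
f(\zeta)=\sum_{j\ge1}2^{-j}g(\dist(\zeta,\zeta_j)),\qquad g(r)=\frac{r^{k-D}}{\log(e+1/r)},\quad g(0)=\infty .
$$
Since $(D-k)p_0=D$ and $p_0>1$, we have $f\in L^{p_0}$. The function $f$ is lower semicontinuous. By Fatou's lemma so is $s\mapsto M_{t(s)}f(\xi)$, for each $\xi$.

Fix $\xi$ and a small $\eps>0$. The subspaces whose principal angles with $\xi$ all lie in $(0,\eps)$ form a nonempty open set, which contains some $\zeta_j$. Let $s_j=x^*\pr_{\zeta_j}x\in(0,I)$. The orbit $K_\xi\zeta_j$ is a compact submanifold of dimension at most $D-k$, and its invariant measure is proportional to its Riemannian volume. As
$$
\int_0^1g(r)\,r^{D-k-1}dr=\infty,
$$
we get $M_{t(s_j)}f(\xi)=\infty$. By lower semicontinuity, $F_\xi$ exceeds any given bound on some open neighborhood of $s_j$. Since $s_j>(\cos^2\eps)I$ and $\eps$ is arbitrary, (ii) follows.

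(iii) Put $\psi^\eps(s)=\eps^{-N}\psi((I-s)/\eps)$. For small $\eps$ this is a test function on $(0,I)$. The expression under the limit, including the constant, equals $\int F_\xi\psi^\eps$. On the support of $\psi^\eps$ we have $|t(s)|\le C\sqrt\eps$ and
$$
\Delta(I-s)^{\frac d2(n-k)-\frac Nk}\asymp\eps^{D/2-N}.
$$
Thus \eqref{polar} gives
$$
\Bigl|\int F_\xi\psi^\eps-f(\xi)\int\Delta^{\frac d2-1}\psi^\eps\Bigr|
\le C\eps^{-D/2}\int_{\dist(\zeta,\xi)\le C\sqrt\eps}|f(\zeta)-f(\xi)|\,d\zeta .
$$
The right side tends to $0$ at a Lebesgue point, and $\int\Delta^{\frac d2-1}\psi^\eps\to1$.
\end{proof}

\begin{rema}\label{rem}
If $d(n-k)<3$, then $X$ is the real projective plane and $p_0=2$. The assumption $d(n-k)\ge3$ was used only in Section 4, so (ii) and (iii) remain true. For this surface, \eqref{maxineq} with $p>2$ and small $\theta_0$ is a case of Sogge's variable coefficient version \cite{So} of Bourgain's circular maximal theorem \cite{Bo}. The proof of (i) then gives almost everywhere convergence for $p>2$.
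\end{rema}

Our method does not decide whether (i) extends to the Lorentz space $L^{p_0,1}$, because of the factor $R^\eps$ in Proposition \ref{coef} and the logarithmic losses elsewhere. It would also be interesting to find the critical exponent for symmetric spaces whose roots do not split into orthogonal bases.

\end{document}
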